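\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Not}[Thm]{Notation}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\KK}{\widetilde{\mathbb K}}
\newcommand{\MM}{\widetilde{\mathcal M}}
\newcommand{\D}{\mathscr D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\Fill}{\operatorname{Fill}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\step}[1]{\smallskip\noindent{\it Step #1.}}

\begin{document}

\title{On the connectivity of the complexes\\ of framed Morse functions on surfaces}
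\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a compact oriented surface. Let $F$ be a space of Morse functions on $M$ with $q\ge2$ saddles and prescribed numbers of minima and maxima; any of the critical points may be labelled or fixed. We show that $F$ fibres over an explicit covering of a configuration space, with $(q-3)$-connected fibres of homotopy dimension at most $q-1$. In every positive genus the fibres are not $(q-2)$-connected. It follows that for $q\ge4$ the universal covering of Kudryavtseva's $(3q-2)$-dimensional complex of framed Morse functions has reduced homology only in degrees $q-2$ and $q-1$.

\smallskip
\noindent{\bf Key words:} Morse function, complex of framed Morse functions, $h$-principle, rotation number, arc complex.

\noindent{\bf MSC:} 58E05, 57K20, 58K65, 55R80.
\end{abstract}

\section{Introduction}\label{sec:intro}

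This paper concerns the problem studied by E.\,A.~Kudryavtseva in \cite{K13}: to describe the homotopy type of the space $F$ of Morse functions on a surface $M$ with a given number of critical points of each index. She divides it into two tasks, finding a combinatorial model of $F$ and computing the topology of that model. Her main theorem carries out the first. When more than $\chi(M)$ critical points are labelled, it provides a complex $\KK$ of dimension $3q-2$, where $q\ge2$ is the number of saddles, and by \cite{K12a,K12b}
\[
 F\sim R\times\KK,
\]
where $R$ is $\RR P^3$, $S^1$, $S^1\times S^1$ or a point. Towards the second task she proves that the Betti numbers of $\KK$ vanish from degree $3q-2$ on. For the sphere she also finds the Euler characteristic and Morse inequalities.

On the circle, the space of Morse functions is homotopy equivalent to the space of their critical sets. On a surface one must also record the homotopy class of the gradient field. We prove that these two data determine the homotopy type of $F$ through degree $q-3$, and that in positive genus they determine it no further (Theorem~\ref{thm:main}). No labelling is required, and the range does not depend on the genus. For $\KK$ the result says that, when $q\ge4$, the universal covering is equivalent to a $(q-3)$-connected complex of dimension at most $q-1$.

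The proof uses systems of arcs of rotation number zero. An arbitrary arc acquires rotation number zero once the vector field is twisted near the boundary, in the spirit of the flexibility of open manifolds \cite{Gromov}. The main work is to undo these twists with no accumulating loss of connectivity. Our complexes are relatives of the arc complexes of Harer \cite{Harer} and Hatcher \cite{Hatcher}, and we use a version of the bad simplex argument described by Hatcher and Vogtmann \cite{HV}.

Components of spaces of Morse functions were studied by Matveev, Zieschang, Sharko, Kudryavtseva and Maksymenko; see \cite{K99,Max} and the references there. Burman \cite{Burman} used rotation numbers to classify the components of spaces of functions without critical points. For fixed critical points, Kudryavtseva \cite{Kfix} used them to show that there are infinitely many components, and she built a polyhedral model. Her later papers \cite{K16,K21} treat other singularities and gradient-like flows. The $h$-principles of Igusa \cite{Igusa} and Vassiliev \cite{Vassiliev} allow degenerate critical points, so they do not apply to $F$. Related questions for strata of differentials are studied by Calderon and Salter \cite{CS}, who also use arcs with prescribed rotation number, by Tosteson \cite{Tosteson}, and by Chen, Huang, Qiu and Yu \cite{CHQY}.

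We now fix the setting, following \cite{K13}.

\begin{Def}\label{def:F}
Let $M$ be a compact connected oriented surface of genus $g$, with $\partial M=\partial^-M\sqcup\partial^+M$. We consider Morse functions on $M$ that are constant and regular on each boundary circle, and have a local minimum along $\partial^-M$ and a local maximum along $\partial^+M$. Let $F$ be the space of such functions with $p$ interior minima, $q$ saddles and $r$ interior maxima, in the $C^\infty$-topology. A prescribed number of critical points of each index carry labels, and some of the labelled points are fixed at prescribed positions. Throughout, $F\ne\varnothing$ and $q\ge2$.
\end{Def}

\begin{Not}
$\D^0$ is the identity component of the group of diffeomorphisms of $M$ that keep the fixed points in place. It is contractible if there are more than $\chi(M)$ fixed points (see \cite{EE} and \cite[\S2]{K13}). A space is $(-1)$-connected if it is nonempty. A map is $k$-connected if its homotopy fibres are $(k-1)$-connected.
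\end{Not}

The paper is organized as follows. The results are stated in \S\ref{sec:results}. In \S\ref{sec:arcs} we construct complexes of arcs and estimate their connectivity. In \S\ref{sec:flat} we compare them with spaces of framed Morse functions. In \S\ref{sec:sharp} we prove that the estimate is sharp and apply it to $\KK$.

\section{Precise statements of the main results}\label{sec:results}

\begin{Def}
(A) Let $C$ be the configuration space of possible critical sets of functions in $F$, with their indices and labels. For $c\in C$, let $\Sigma_c$ be obtained from $M$ by blowing up the extrema of $c$ to boundary circles. Then $\chi(\Sigma_c)=-q$.

(B) A {\em framing} of $c$ is a homotopy class of vector fields on $\Sigma_c$ that vanish exactly at the saddles of $c$, with index $-1$, point inward along $\partial^-M$ and the circles of the minima, and point outward along the other boundary circles. The framings of $c$ form a torsor over $H^1(\Sigma_c,\partial\Sigma_c;\ZZ)\cong\ZZ^{q+1}$. So the pairs (configuration, framing) form a covering $\widehat C\to C$.

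(C) The {\em gradient map} $\cG\colon F\to\widehat C$ sends $f$ to its critical set and the class of its gradient field.
\end{Def}

\begin{Thm}\label{thm:main}
Let $F$ be any of the spaces of Definition~\ref{def:F}.

{\rm(A)} The map $\cG$ is a locally trivial fibration. Each fibre $\Phi$ is $(q-3)$-connected and has the homotopy type of a complex of dimension at most $q-1$. In particular, $\cG$ is $(q-2)$-connected.

{\rm(B)} If $g\ge1$, then no fibre is $(q-2)$-connected. In particular, $\cG$ is not $(q-1)$-connected.

{\rm(C)} Suppose that $q\ge4$ and that more than $\chi(M)$ critical points are labelled. Then the universal covering of each component of $\KK$ is homotopy equivalent to a fibre $\Phi$. Thus its reduced homology lies in degrees $q-2$ and $q-1$, and
\[
 \pi_k(\KK)=0\quad(2\le k\le q-3),\qquad \pi_{q-2}(\KK)\ne0\quad\text{if }g\ge1.
\]
\end{Thm}

\begin{Rem}\label{rem:known}
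We use the following results of Kudryavtseva. They hold when more than $\chi(M)$ critical points are labelled.

(K1) \cite[Theorem 2.6]{K13} The complex $\KK$ is built from handles of index at most $q-1$. Each handle is homotopy equivalent to a finite free quotient of a torus, whose dimension is at most the number of non-fixed extrema.

(K2) \cite[Theorem 2.5]{K12a}, \cite{K12b} Let $\mathbb F^1$ be the space of framed Morse functions $(f,\alpha)$ in the sense of \cite{KP}, with extreme values $\pm1$, and put $\MM=\mathbb F^1/\D^0$. Then $F\sim\mathbb F^1\approx\D^0\times\MM$ and $\MM\sim\KK$.

A fibre $\Phi$ is a union of components of the space in which all critical points are fixed. Hence the dimension bound in (A) follows from (K1) and (K2). Local triviality holds because the action of $\D^0$ on $C$ has local sections. What remains to be proved in (A) is the connectivity.
\end{Rem}

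\begin{Cor}
{\rm(A)} If $q\ge3$, then $\pi_0(F)=\pi_0(\widehat C)$. In particular, when all critical points are fixed, the framing is a complete invariant of the components of $F$, and every framing occurs.

{\rm(B)} If $q\ge4$, then $\pi_1(F,f)$ is the stabilizer of the framing of $f$ in the surface braid group $\pi_1(C)$.

{\rm(C)} For $j\le q-3$ the map $\cG$ induces an isomorphism on $H_j$ with any local coefficients pulled back from $\widehat C$. In particular, $F$ and $\widehat C$ have the same Betti numbers in these degrees.
\end{Cor}

The corollary is immediate from Theorem~\ref{thm:main}(A). We make no claim of sharpness for $g=0$, and we do not compute the groups $H_{q-2}(\Phi)$ and $H_{q-1}(\Phi)$.

\section{Construction and connectivity of the complexes of filling systems}\label{sec:arcs}

\subsection{Framed surfaces and straight arcs}

\begin{Def}
(A) A {\em framed surface} is a compact connected oriented surface $S$ with a vector field $v$ that has $s=s(S)$ interior zeros, all of index $-1$. We call them {\em saddles}. The field is transverse to $\partial S$ outside a finite set of {\em corners}, at each of which its normal component changes sign. The corners divide $\partial S$ into {\em ports}, which are {\em entrances} or {\em exits}. A corner is {\em convex}, with sign $+1$, if $v$ points there from the entrance to the exit. Otherwise it is {\em concave}, with sign $-1$. By the index formula, the signs add up to $2(s+\chi(S))$.

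We consider $v$ up to homotopy preserving these data. We require at least one entrance and one exit, and we exclude the annulus with no saddles and no corners. The {\em weight} of $S$ is the number of saddles plus the number of concave corners.

(B) Consider a properly embedded arc that avoids the saddles and has its ends in ports, up to isotopy among such arcs. Make $v$ tangent to it at both ends. The total rotation of $v$ relative to the tangent is then a multiple of $\pi$. The arc is {\em straight} if this rotation is zero. A straight arc runs from an entrance to an exit. It is {\em trivial} if it cuts off a disc with one corner and no saddles. Unless we say otherwise, ``arc'' means a nontrivial straight arc. A {\em system} is a set of distinct, pairwise disjoint arcs.

(C) Given a system $\sigma$, make $v$ tangent to its arcs, cut along them, and collapse each side of each cut to a convex corner. We call these corners {\em sides}. The components $S_i$ are framed surfaces, the {\em pieces} of $\sigma$. The arcs of the pieces are exactly the arcs of $S$ that are disjoint from $\sigma$ and not in $\sigma$. The system is {\em filling} if all its pieces are discs. These discs may contain saddles.
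\end{Def}

Both $s$ and the weight are additive under cutting. A piece of weight zero would be a disc with two convex corners, and a nonempty system has no such piece. So its pieces have positive weight.

By the index formula, a path from an entrance to an exit of a disc is straight exactly when
\begin{equation}\label{eq:straight}
 \text{the signs of the corners on one side of it add up to }2k+1,
\end{equation}
where $k$ is the number of saddles on that side.

\begin{Not}
(A) $\Fill(S)$ is the order complex of the poset of filling systems. Let $U_\sigma$ be the subcomplex spanned by the systems containing $\sigma$, so that $U_\sigma\cong\prod_i\Fill(S_i)$. For a set $\cA$ of arcs put $U(\cA)=\bigcup_{a\in\cA}U_a$. If $S$ is a disc, then $\Fill(S)$ and all $U_\sigma$ are contractible. In that case $U(\cA)$ is homotopy equivalent to the simplicial complex of systems contained in $\cA$, which we call the complex of $\cA$.

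(B) We write $\kappa(X,Y)\ge d$ if the pair $(X,Y)$ is $(d-1)$-connected. Equivalently, up to weak equivalence, $X$ is obtained from $Y$ by attaching cells of dimension at least $d$. Such bounds add under products of pairs. For contractible $X$, the bound $\kappa(X,Y)\ge s-1$ says that $Y$ is $(s-3)$-connected.
\end{Not}

The following lemma will be used repeatedly. Let $\cA$ be a set of arcs. Let $O$ and $U_a$, $a\in\cA$, be subcomplexes of a complex, or open subsets of a space, such that $U_\sigma=\bigcap_{a\in\sigma}U_a$ is empty unless $\sigma$ is a system. Call a nonempty system $\sigma\subset\cA$ {\em active} if $U_\sigma\not\subset O$.

Suppose that some pieces of active systems are given a {\em type}, depending only on the piece. Call $a\in\sigma$ {\em removable} if both its sides lie on typed pieces of the same type, possibly on the same piece. Assume the following for active systems.
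\begin{itemize}
\item[(T1)] Adding an arc inside a typed piece produces pieces of the same type.
\item[(T2)] Deleting a removable arc leaves a nonempty system, and the new piece has the type of the pieces it replaces.
\end{itemize}
An active system $\tau$ is {\em reduced} if it has no removable arcs. For such $\tau$ put $O_\tau=U_\tau\cap(O\cup\bigcup_aU_a)$, where $a$ runs over the arcs of $\cA$ inside the typed pieces of $\tau$.

\begin{Lem}\label{lem:cover}
If $|\tau|-1+\kappa(U_\tau,O_\tau)\ge d$ for every reduced $\tau$, then $\kappa(O\cup U(\cA),O)\ge d$. The same holds if $\kappa$ is replaced by the least degree of nonzero relative homology.
\end{Lem}

\begin{proof}
Pass to the homotopy colimit of the cover. Up to weak equivalence, $O\cup U(\cA)$ is obtained from $O$ by attaching $\Delta^\sigma\times U_\sigma$ for each active $\sigma$, where $\Delta^\sigma$ is the simplex on $\sigma$.

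Deleting all removable arcs of $\sigma$ gives a reduced system $\tau(\sigma)$. By (T1) and (T2), the systems with $\tau(\sigma)=\tau$ are the active systems obtained from $\tau$ by adding arcs inside its typed pieces. Call this set the block of $\tau$. Order the blocks first by the total weight of the typed pieces and then by $|\tau|$.

Deleting from $\sigma$ an arc of $\tau(\sigma)$ creates an untyped piece, by (T1). So either the typed weight drops, or the typed pieces stay the same and $|\tau|$ drops. The blocks can therefore be attached in the stated order. Attaching the block of $\tau$ amounts to attaching the pair $(\Delta^\tau,\partial\Delta^\tau)\times(U_\tau,O_\tau)$.
\end{proof}

In every application, $(U_\tau,O_\tau)$ will be a product of pairs, one for each piece. Suppose that $\tau$ has $k$ arcs and $t$ pieces, and that the pair for $S_i$ has $\kappa\ge s(S_i)-1$. Then
\begin{equation}\label{eq:count}
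 |\tau|-1+\kappa(U_\tau,O_\tau)\ge s-1+k-t .
\end{equation}
In a disc $t=k+1$, and the bound is $s-2$. In that case, if $O$ is $(s-3)$-connected, then so is $O\cup U(\cA)$.

\subsection{Complexes of arcs in a disc}

Take a rectangle with $s\ge2$ marked points. Consider the isotopy classes of paths from its bottom to its top that have marked points on both sides, and join disjoint classes into simplices. The resulting complex $\mathcal D_s$ is Deligne's building for the braid group on $s$ strands. It is homotopy equivalent to a wedge of $(s-2)$-spheres \cite[Th\'eor\`eme 2.15]{Deligne}.

\begin{Lem}\label{lem:seed}
In a framed disc choose entrances $K_j$ and exits $E_i$ that occur in the cyclic order $K_n,\dots,K_0,E_0,\dots,E_m$. Suppose that between any two consecutive chosen ports the signs of the corners add up to at most $3$. Then the complex of arcs from chosen entrances to chosen exits is $(s-3)$-connected.
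\end{Lem}

\begin{proof}
Call the sums in the hypothesis {\em gaps}. A gap between ports of the same kind is even, hence at most $2$. The other two gaps are odd. We use induction on $m+n$.

\step1 Suppose that some port can be dropped without violating the hypothesis. By symmetry we may take it to be $E_u$, with $m\ge1$. Let $\cA$ consist of the arcs ending on $E_u$, and let $O$ be the union of the $U_a$ over the other arcs of the complex. By induction $O$ is $(s-3)$-connected.

Give one common type to the pieces that meet no $E_i$ with $i\ne u$. In a typed piece choose its parts of $E_u$ and of the $K_j$. In an untyped piece choose its parts of the $K_j$ and of the $E_i$, $i\ne u$. Each new gap is an old gap, or a single side, or an old even gap together with a side. So the induction hypothesis applies to every piece. Lemma~\ref{lem:cover} and \eqref{eq:count} finish this case.

\step2 Suppose that no port can be dropped and $s\ge2$. Then all even gaps equal $2$ and both odd gaps equal $3$. Thus $s=m+n+2$, and by \eqref{eq:straight} an arc from $K_j$ to $E_i$ has $1+i+j$ saddles on its first side. The complex is the order complex of the poset of triples $(i,j,d)$, ordered componentwise, where $d$ is a vertex of $\mathcal D_s$ with $1+i+j$ points on its first side. This is a Segre product in the sense of Bj\"orner and Welker \cite{BW}. Since the poset is infinite, we argue directly.

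Let $R$ be the set of lattice points lying between two monotone lattice paths from $(0,0)$ to $(m,n)$. We claim that the subcomplex with $(i,j)\in R$ is $(s-3)$-connected, and use induction on $|R|$. If $R$ is a single path, the subcomplex is $\mathcal D_s$. Otherwise one boundary path has a corner that can be pushed across a unit square, which removes one point $\rho$ from $R$. No two arcs lying over $\rho$ are disjoint. The points of $R$ strictly below $\rho$, and those strictly above it, form the intervals of $R$ that end and begin at the two neighbours of $\rho$ on that path. So the link of an arc over $\rho$ is a join of two complexes of the same kind, with $s_1+s_2=s$. It is $(s-4)$-connected, and the claim follows.
\end{proof}

\begin{Lem}\label{lem:marks}
Let a framed disc $D$ carry at least two pairwise disjoint {\em marks}, each of which is a convex corner or the closure of an exit. Suppose that some exit is unmarked. Then the complex of arcs that avoid the marks and have marks on both sides is $(s-3)$-connected.
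\end{Lem}

\begin{proof}
We use induction on the weight. Choose a component $A$ of the complement of the marks in $\partial D$ that contains an exit. Let $A'$ be the open interval left after removing $A$ and the two marks that bound it. If $A'$ contains no entrance, it is a single unmarked exit, and we interchange $A$ and $A'$. So we may assume that $A'$ contains an entrance.

Let $O$ correspond to the arcs of our complex that end in $A$. These are all the arcs from entrances of $A'$ to exits of $A$. At most three corners lie between consecutive ports of this collection. By Lemma~\ref{lem:seed}, $O$ is $(s-3)$-connected.

Let $\cA$ consist of the remaining arcs, which end in $A'$. In each piece of a system in $\cA$, mark the sides as well as the old marks. The piece then satisfies the hypotheses of the lemma and has smaller weight. The arcs of our complex that lie in it are exactly those separating its marks. Its boundary meets $A$ in an interval or not at all.

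A piece has type~(a) if it meets no exit of $A$. It has type~(b) if it meets an exit of $A$ but no entrance of $A'$. Neither description fits $D$ itself, and (T2) follows. Condition (T1) is clear for type~(a). In a piece of type~(b), the interval in $A$ faces a single exit. A part of this piece that met no exit of $A$ would have only two corners, both convex, and so would have weight zero. Hence (T1) holds here too.

A typed piece contains no arc from $O$, and its pair has $\kappa\ge s(S_i)-1$ by induction. In an untyped piece the arcs from $O$ form a complex to which Lemma~\ref{lem:seed} applies as above, and this gives the same bound. Apply Lemma~\ref{lem:cover} and \eqref{eq:count}.
\end{proof}

\begin{Lem}\label{lem:nonsep}
Let $D$ be a disc piece of a system in $S$, and suppose that one of its sides comes from an arc that does not separate $S$. Then the arcs of $D$ that do not separate $S$ form an $(s(D)-3)$-connected complex.
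\end{Lem}

\begin{proof}
Some cycle of the dual graph of the system passes through $D$, entering and leaving by two distinct sides. Every arc of $D$ that separates these sides is nonseparating in $S$. Let $O$ correspond to these arcs. It is $(s(D)-3)$-connected by Lemma~\ref{lem:marks}.

Let $\cA$ consist of the other nonseparating arcs. For a system in $\cA$, one piece contains both chosen sides. Give all other pieces one common type. Use Lemma~\ref{lem:marks} for the untyped piece and induction on the weight for the typed ones. Then apply Lemma~\ref{lem:cover} and \eqref{eq:count}.
\end{proof}

\subsection{Removal of an exit}

\begin{Lem}\label{lem:essential}
Let some, but not all, exits of $S$ be marked, and let each marked exit be an interval. If $S$ is a disc, suppose that at least two exits are marked. Let $\cC$ be the set of arcs that end on an unmarked exit and do not cut off a disc disjoint from the marked exits. Then $\kappa(\Fill(S),U(\cC))\ge s-1$.
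\end{Lem}

\begin{proof}
We use induction on $b_1(S)$. For a disc this is Lemma~\ref{lem:marks}. Otherwise put $O=U(\cC)$, and let $\cA$ be the set of nonseparating arcs that end on marked exits. Every filling system contains a nonseparating arc, so $\Fill(S)=O\cup U(\cA)$.

In each piece of a system in $\cA$, mark its parts of the marked exits. Every side adjoins a marked exit. Therefore the arcs of $\cC$ inside a piece form the set $\cC$ of that piece. Every piece has at least two sides.

A piece has type~(a) if all its exits are marked. It has type~(b) if it is a disc with exactly one marked exit. In the latter case it has exactly two sides, at the ends of that exit. A piece of both types would have weight zero, so the types are disjoint. Condition (T1) is clear. Condition (T2) holds for type~(a) because $S$ has an unmarked exit. It holds for type~(b) because an arc with both sides on one such piece would close the marked exit into a circle.

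An untyped piece satisfies the hypotheses of the lemma and has smaller $b_1$. So its pair has $\kappa\ge s(S_i)-1$. A typed piece contains no arc of $\cC$, and all its arcs that do not separate $S$ belong to $\cA$. If it is not a disc, each of its filling systems contains such an arc, and $O_\tau=U_\tau$. If it is a disc, Lemma~\ref{lem:nonsep} gives $\kappa\ge s(S_i)-1$.

The dual graph of $\tau$ contains a cycle, so $t\le k$ in \eqref{eq:count}. Lemma~\ref{lem:cover} now gives the result.
\end{proof}

\begin{Lem}\label{lem:key}
Let $I$ be an exit of $S$ that is an interval and is not the only exit. Let $\Fill_I(S)\subset\Fill(S)$ be spanned by the systems that remain filling when the arcs ending on $I$ are deleted. Then $\kappa(\Fill(S),\Fill_I(S))\ge s-1$.
\end{Lem}

\begin{proof}
We use induction on $b_1(S)$. For a disc the two complexes coincide. Otherwise mark $I$ alone, and take for $\cA$ the set $\cC$ of Lemma~\ref{lem:essential}. Then $O=\Fill_I(S)$ lies in $U(\cA)$. By that lemma it suffices to prove $\kappa(U(\cA),O)\ge s-1$.

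One piece $S_0$ of a system in $\cA$ contains $I$. Give all other pieces one common type. For reduced $\tau$, each arc has a side on $S_0$. If some typed piece is not a disc, then each of its filling systems contains an arc of $\cA$, and $O_\tau=U_\tau$.

So let all $t-1$ typed pieces be discs. By the definition of $\cA$, each has at least two sides. Its arcs in $\cA$ are those that separate its sides, so Lemma~\ref{lem:marks} applies to it. The piece $S_0$ has an exit other than $I$ and has smaller $b_1$. Its pair is $(\Fill(S_0),\Fill_I(S_0))$, to which the induction hypothesis applies. Finally, $k\ge\max\{1,2(t-1)\}\ge t$. Apply Lemma~\ref{lem:cover} and \eqref{eq:count}.
\end{proof}

Reversing $v$ gives the same statement for an entrance.

\begin{Thm}\label{thm:fill}
If a framed surface $\Sigma$ has no corners, then $\Fill(\Sigma)$ is $(s-3)$-connected.
\end{Thm}

\begin{proof}
\step1 Let $\mathcal P$ be defined like $\Fill(\Sigma)$, but using all arcs that do not cut off a disc without saddles, whether straight or not. This complex is contractible. Indeed, Hatcher's surgery flow \cite{Hatcher} towards an arc $a$ deforms weighted systems into systems disjoint from $a$. It creates no intersections with arcs that miss both $a$ and the system. It keeps systems filling, because an arc that it destroys is homotopic to a concatenation of new arcs and boundary intervals. Run the flow for each arc of a fixed filling system $\rho$ in turn, and finish with the homotopy $\sigma\subset\sigma\cup\rho\supset\rho$.

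Thus a simplicial map $S^k\to\Fill(\Sigma)$ with $k\le s-3$ extends to a map $D^{k+1}\to\mathcal P$ that involves finitely many arcs. Choose representatives of these arcs with distinct endpoints, such that compatible arcs are disjoint. Geodesics of a hyperbolic metric, slightly perturbed, will do.

\step2 For each of these arcs that is not straight, choose a small half-disc about one of its endpoints. The half-discs are disjoint and miss the other arcs. In the half-disc rotate $v$ by an angle that grows from $0$ on the rim to $\ell\pi$ at the endpoint, with $\ell\in\ZZ$ chosen to make the arc straight. On the boundary this creates a {\em hill}: $|\ell|$ corners of one sign followed by $|\ell|$ corners of the other. Call the resulting framed surface $S$. We now have a map $D^{k+1}\to\Fill(S)$, and the arcs used on $S^k$ miss all the hills.

\step3 Let $I$ be the top port of a hill. It is an interval, and it is not the only port of its kind. Since $k+1\le s-2$, Lemma~\ref{lem:key} deforms the ball into $\Fill_I(S)$ relative to $S^k$.

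Lowering the hill by one unit erases $I$ and merges its two neighbouring ports. This gives a framed surface $S'$, in which the arcs not ending on $I$ are still straight. Delete the arcs ending on $I$, and then discard trivial and repeated arcs. This defines an order-preserving map $\Fill_I(S)\to\Fill(S')$. After finitely many such steps all hills are gone, and the original sphere bounds a ball in $\Fill(\Sigma)$.
\end{proof}

\section{Comparison with the space of framed Morse functions}\label{sec:flat}

In this section all corners are convex and $s\ge1$. Let $P$ be the set of saddles.

\begin{Def}
Stretch each corner of $S$ to a boundary segment, called a {\em wall}. A {\em flat structure} on $S$ is a translation structure $df+i\alpha$ with simple zeros at $P$, where $f$ is a function and $\alpha$ is a closed form. We require $f=-1$ on the entrances, $f=1$ on the exits, and $\alpha=0$ along the walls. Its {\em trajectories} are the leaves of $\alpha=0$, oriented by increasing $f$. A field directed along them must be homotopic to $v$.

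The regular trajectories form finitely many {\em strips} running from entrances to exits. Let $\cF(S)$ be the space of flat structures up to isotopy fixing $P$, and up to changing the widths of the strips that adjoin the walls. The other strips are called {\em inner}.
\end{Def}

For $S=\Sigma_c$ with a given framing, $\cF(S)$ is the corresponding open and closed part of the manifold $\MM$ for fixed critical points. By (K2) it is homotopy equivalent to the fibre $\Phi$. We use three standard properties of the decomposition into strips; compare \cite{K21,HKK}.

(F1) $\cF(S)$ is a manifold with local coordinates $f|_P$ and $[\alpha]\in H^1(S,P;\RR)$. The isotopy class of the separatrix graph divides it into a locally finite family of {\em cells}. A cell is an open convex polyhedron, parametrized by the heights of the saddles and the widths of the inner strips. Its codimension is the number of saddle connections. The inner strips define a system. Each piece of this system retracts onto a {\em cluster}, that is, a component of the graph of saddles and saddle connections. The saddle connections of a nearby structure run along directed paths in this graph.

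(F2) Let $V_\sigma$ be the open set of structures for which all arcs of $\sigma$ are regular trajectories. Cutting and gluing along strips gives $V_\sigma\cong\RR_{>0}^\sigma\times\prod_i\cF(S_i)$.

(F3) If $S$ is a disc, then $\cF(S)$ is contractible. To see this, rescale the heights so that they range over $\RR$, make the strips infinitely long, and attach half-planes along the walls. The result is the plane with a form $Q(z)\,dz$, where $Q$ is a polynomial of degree $s$. The labelling of the ports singles out a coordinate in which $Q$ is monic and centred. So $\cF(S)$ is the product of a line (the additive constant in $f$) and the universal covering of the space of such polynomials with simple roots. The latter space is aspherical.

Let $\cF^\circ(S)$ be the union of the $V_\sigma$ over all filling $\sigma$. It consists of the structures whose clusters are all trees. By (F2) and (F3) these sets $V_\sigma$ are contractible, and their nerve is the same as that of the corresponding $U_\sigma$. Hence
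\begin{equation}\label{eq:nerve}
 \cF^\circ(S)\sim\Fill(S).
\end{equation}
In the same way, for a disc, $\bigcup_{a\in\cA}V_a$ is equivalent to the complex of $\cA$.

\begin{Lem}\label{lem:hang}
Suppose that $S$ is not a disc. Let $Z\subset\cF(S)$ be the closed set of structures in which every inner strip cuts off a disc. Then $H_k(\cF(S),\cF(S)\setminus Z)=0$ for $k<s$.
\end{Lem}

\begin{proof}
By duality we must show that $H_c^j(Z)=0$ for $j>\dim\cF(S)-s$, with coefficients in the orientation sheaf. We shall cancel in pairs all cells of $Z$ of codimension less than $s$.

\step1 For $x\in Z$ exactly one cluster $G$ is not a tree, and $S$ retracts onto it. So $\alpha=d\beta$ with $\beta|_G=0$. Let $\Lambda$ be the union of the separatrices of the vertices of $G$. Let $\Gamma\subset G$ be what remains after all hanging trees are pruned. The complement of $\Gamma$ consists of annuli, one for each boundary circle. A saddle has four prongs, alternately incoming and outgoing. Call a vertex of $\Gamma$ {\em passing} if exactly two of its prongs lie in $\Gamma$ and these two are adjacent.

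When $x$ is perturbed inside $Z$, the values of $\beta$ at the saddles change slightly. The new $\Lambda$ arises from the old one by smoothing some vertices and keeping one component. That component still carries $\pi_1(S)$. So a vertex of $\Gamma$ can be smoothed only if it is passing, and only along $\Gamma$. The graph $\Gamma^\circ$ obtained by erasing the passing vertices is therefore locally constant up to isotopy.

The graph $\Gamma^\circ$ has no directed cycles. So each annulus $A$ lies to the right of some edge of $\Gamma^\circ$. Choose such an edge in a way that depends only on $\Gamma^\circ$. Let $e$ be its longest initial segment all of whose interior vertices have their free prongs on the right. The vertices of $\Gamma$ that are not interior to any of these segments will be called {\em firm}.

\step2 From each free prong of a firm vertex draw a {\em ray} in $\Lambda$ to the boundary. At each saddle that it meets, the ray continues along one of the two prongs adjacent to the one by which it arrived. There are at least two rays in each annulus $A$, and they cut it into {\em sectors}. Number the sectors $D_0,D_1,\dots$ in cyclic order, with $D_0$ adjoining $e$. Steer each ray so that the prongs it does not use point into the adjacent sector with the larger number.

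Let $\ell$ be the ray between $D_0$ and the last sector. Declare the saddles on $\ell$ firm as well. Subdivide the last sector by rays from their unused prongs, continuing the numbering and using the same steering rule.

Each sector is now bounded, inside $S$, by one directed path. The {\em gate} of $D_0$ is $e$. For $i\ge1$, the gate of $D_i$ is the ray separating it from $D_{i-1}$. Every saddle that is not firm lies in the interior or on the gate of a unique sector, and we assign it to that sector. Let $n_i$ be the number of saddles assigned to $D_i$.

Let $\Psi(x)$ be the following sequence. It begins with the number of firm vertices of $\Gamma$. Then, for each annulus in a fixed order, it lists
\[
 -n_0,\quad \text{the number of saddles on }\ell,\quad -n_1,\quad -n_2,\ \dots
\]
The function $\Psi$ takes finitely many values. We claim that a small perturbation in $Z$ cannot increase it lexicographically, and that it preserves $\Psi$ only if it preserves the firm vertices, the sectors and the assignment of saddles.

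By Step~1, no new firm vertices appear on $\Gamma$. Suppose that their number is unchanged. Smoothing a saddle on a ray has one of two effects. Either the ray keeps its course, or it turns into the sector with the larger number and the saddle passes to the sector with the smaller number. So $n_0$ cannot drop. If it is unchanged, both rays of $D_0$ keep their course, and $\ell$ can only lose saddles. If $\ell$ loses none, the same reasoning applies to $D_1$, then to $D_2$, and so on. This proves the claim. It therefore suffices to treat each level set of $\Psi$ separately.

\step3 Suppose first that all $n_i$ vanish. Then $G$ contains all $s$ saddles and a cycle, so it has at least $s$ edges. Every cell in the level set then has codimension at least $s$, and there is nothing more to prove.

Otherwise let $D$ be the first sector to which a saddle is assigned. Call a cell {\em full} if one of these saddles lies on the gate of $D$, and {\em empty} otherwise. Change $\beta$ at all saddles of $D$ by the same small constant, with the sign that moves them away from the boundary path of $D$. In an empty cell this widens the strip along that path. In a full cell it inserts such a strip, which gives an empty cell with one saddle connection fewer.

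Conversely, in an empty cell the other border of this strip passes through saddles of $D$. There is exactly one way to collapse the strip so that all of them land on the gate. Thus the cells form pairs $(W,W')$, where $W$ is empty, and $W'$ is full and is an open convex part of a facet of $W$. For each pair $H_c^*(W\cup W')=0$.

The shift of $\beta$ is continuous on the level set. So if $W\cup W'$ meets the closure of another pair $W_1\cup W_1'$, then $W$ meets the closure of $W_1$, and $\operatorname{codim}W_1<\operatorname{codim}W$. Filter the level set by the codimension of the empty cell. Each layer is a topological disjoint union of pairs, so $H_c^*$ of the level set vanishes.
\end{proof}

\begin{Lem}\label{lem:compare}
$H_k(\cF(S),\cF^\circ(S))=0$ for $k<s$.
\end{Lem}

\begin{proof}
Let $N(x)\subset H_1(S;\RR)$ be spanned by the cycles in the clusters of $x$. By (F1), $N(x')\subset N(x)$ for $x'$ near $x$. For a subspace $N\ne0$ consider the open sets
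\[
 X_N=\{x: N(x)\subset N\},\qquad O_N=\{x: N(x)\subsetneq N\}.
\]
Filter $\cF(S)$ by $\dim N(x)$. By excision it suffices to prove $H_k(X_N,O_N)=0$ for $k<s$. We use induction on $b_1(S)$.

Let $\cA$ be the set of arcs that do not cut off a disc. Put $U_a=V_a\cap X_N$ and $O=O_N$. The complement of $O\cup U(\cA)$ in $X_N$ is empty unless $N=H_1(S;\RR)$, and in that case it is the set $Z$ of Lemma~\ref{lem:hang}. So it remains to apply the homological form of Lemma~\ref{lem:cover} with $d=s$.

For an active system, $N=\bigoplus_iN_i$ with $N_i=N\cap H_1(S_i;\RR)$. Give one common type to the pieces with $N_i=0$. Conditions (T1) and (T2) hold because $N\ne0$. By (F2), the pair $(U_\tau,O_\tau)$ is a product of pairs, up to a contractible factor.

An untyped piece has smaller $b_1$ and contributes $(X_{N_i},O_{N_i})$. By induction the homology of this pair begins in degree at least $s(S_i)$. A typed piece contributes $\cF^\circ(S_i)$, relative to the structures with a strip in $\cA$. If the piece is not a disc, these two sets coincide. If it is a disc, it has at least two sides, and its arcs in $\cA$ are those that separate the sides. By Lemma~\ref{lem:marks} the homology then begins in degree at least $s(S_i)-1$.

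Let $\tau$ be reduced, with $k$ arcs and $t$ typed pieces, all of them discs. No arc has both sides on typed pieces, so $k\ge\max\{1,2t\}$. The total degree is at least $k-1+s-t\ge s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(A)]
Take $S=\Sigma_c$ with the given framing, so that $s=q$. By Theorem~\ref{thm:fill} and \eqref{eq:nerve}, $\cF^\circ(S)$ is $(q-3)$-connected. A cycle in a cluster has at least two edges, so the complement of $\cF^\circ(S)$ has codimension at least~$2$. Hence $\cF(S)$ is nonempty, is connected for $q\ge3$, and is simply connected for $q\ge4$. By Lemma~\ref{lem:compare} its reduced homology vanishes through degree $q-3$. The Hurewicz theorem shows that $\Phi\sim\cF(S)$ is $(q-3)$-connected. The other assertions were explained in Remark~\ref{rem:known}.
\end{proof}

\section{Sharpness of the estimate and the universal covering of $\KK$}\label{sec:sharp}

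\begin{proof}[Proof of Theorem~\ref{thm:main}(B)]
Write $\Sigma=\Sigma_c$, $\cF=\cF(\Sigma)$ and $m=q-1$, and let $x_1,\dots,x_q$ be the saddles. Let $Y$ be the space of ordered configurations of $m$ points in $\operatorname{int}\Sigma\setminus\{x_q\}$. It is aspherical.

\step1 By (A), $\cF$ is nonempty. Choose a structure $(f,\alpha)\in\cF$ with distinct critical values. Regular level circles cut $\Sigma$ into pairs of pants $\Pi_i\ni x_i$. Let $L$ be the real local system of rank one with monodromy $\exp\oint\alpha$. It is nontrivial on every level circle, so the Mayer--Vietoris sequence gives $H_1(\Sigma;L)=\bigoplus_iH_1(\Pi_i;L)$. Let $\gamma_i$ be the commutator of two free generators of $\pi_1(\Pi_i,x_i)$. It defines a nonzero class in $H_1(\Pi_i;L)$.

Consider the torus $\gamma=\gamma_1\times\dots\times\gamma_m\colon T^m\to Y$. Its composite with $Y\to\Sym^m\Sigma$ is not null-homotopic. Indeed, choose $\xi_j\in H^1(\Sigma;L^*)$ with $\xi_j(\gamma_i)=\delta_{ij}$. The class
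\[
 \sum_{\pi}\operatorname{sgn}(\pi)\,\xi_{\pi(1)}\times\dots\times\xi_{\pi(m)}
\]
on $\Sigma^m$ is invariant under permutations. So it descends, with its coefficients, to $\Sym^m\Sigma$. Its value on the torus is $\pm1$.

\step2 Attach half-infinite cylinders to $\partial\Sigma$. A point of $\cF$ then becomes a closed marked Riemann surface of genus $g$ with a meromorphic form. The form has simple zeros at the $x_i$ and simple poles with real residues. The residues are positive at the entrances and negative at the exits.

Let $\mathcal T$ be the Teichm\"uller space in which only the poles and $x_q$ are marked. It is contractible, so we may trivialize its universal curve topologically, keeping the marked points constant. Let $\mathcal H$ be the space of pairs consisting of a point of $\mathcal T$ and a form $\omega$ with such poles and residues, satisfying $\omega(x_q)=0$. Since $g\ge1$, every curve has a holomorphic form that does not vanish at $x_q$. So $\mathcal H$ is an affine bundle over the product of $\mathcal T$ and a convex set of residues. Hence $\mathcal H$ is contractible. The divisor of zeros of $\omega$, with $x_q$ subtracted, defines a map $\mathcal H\to\Sym^m\Sigma$.

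\step3 Pushing a saddle along a loop changes the framing by the homology class of the loop, up to sign. So the pushes of $x_i$ along $\gamma_i$, $1\le i\le m$, define an action of $\ZZ^m$ on $\cF$. The map $\cF\to\mathcal H$ is invariant under this action. The Teichm\"uller space with all saddles marked is $\mathcal T\times\widetilde Y$, where $\widetilde Y$ is the universal covering of $Y$. This gives an equivariant map $\cF\to\widetilde Y$.

Suppose that $\cF$ is $(m-1)$-connected. Then there is an equivariant map $\RR^m\to\cF$. It induces a map $T^m\to Y$, which is homotopic to $\gamma$ because $Y$ is aspherical. Its composite with $Y\to\Sym^m\Sigma$ factors through $\mathcal H$, and so is null-homotopic. This contradicts Step~1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(C)]
The stabilizer in $\D^0$ of a configuration has contractible components, since $p+q+r>\chi(M)$. So for $k\ge2$ the orbit map $\D^0\to F\to\widehat C$ is an isomorphism on $\pi_k$. The homotopy sequence of $\cG$ therefore splits:
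\[
 \pi_k(F)=\pi_k(\Phi)\oplus\pi_k(\D^0),\qquad k\ge2.
\]
By (K2), the quotient of $\pi_k(F)$ by $\pi_k(\D^0)$ is $\pi_k(\KK)$. Hence $\Phi\to F\to\KK$ is an isomorphism on $\pi_k$ for all $k\ge2$. For $q\ge4$ the fibre $\Phi$ is simply connected. So this map lifts to a homotopy equivalence with the universal covering of a component of $\KK$. The remaining assertions follow from (A) and~(B).
\end{proof}

\begin{thebibliography}{99}

\bibitem{K13} E.\,A.~Kudryavtseva. On the homotopy type of spaces of Morse functions on surfaces. Sb. Math. 204:1 (2013), 75--113. arXiv:1104.4796. Theorem numbers refer to the arXiv version.

\bibitem{K12a} E.\,A.~Kudryavtseva. The topology of spaces of Morse functions on surfaces. Math. Notes 92:2 (2012), 219--236. arXiv:1104.4792. Theorem numbers refer to the arXiv version.

\bibitem{K12b} E.\,A.~Kudryavtseva. Special framed Morse functions on surfaces. arXiv:1106.3116.

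\bibitem{Gromov} M.~Gromov. Partial Differential Relations. Springer, 1986.

\bibitem{Harer} J.~Harer. The virtual cohomological dimension of the mapping class group of an orientable surface. Invent. Math. 84 (1986), 157--176.

\bibitem{Hatcher} A.~Hatcher. On triangulations of surfaces. Topology Appl. 40 (1991), 189--194.

\bibitem{HV} A.~Hatcher, K.~Vogtmann. Tethers and homology stability for surfaces. Algebr. Geom. Topol. 17 (2017), 1871--1916.

\bibitem{K99} E.\,A.~Kudryavtseva. Realization of smooth functions on surfaces as height functions. Mat. Sb. 190:3 (1999), 29--88.

\bibitem{Max} S.\,I.~Maksymenko. Path-components of Morse mappings spaces of surfaces. Comment. Math. Helv. 80 (2005), 655--690.

\bibitem{Burman} Yu.\,M.~Burman. Triangulations of surfaces with boundary and the homotopy principle for functions without critical points. Ann. Global Anal. Geom. 17 (1999), 221--238.

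\bibitem{Kfix} E.\,A.~Kudryavtseva. Connected components of spaces of Morse functions with fixed critical points. arXiv:1007.4398.

\bibitem{K16} E.\,A.~Kudryavtseva. Topology of the spaces of functions with prescribed singularities on surfaces. arXiv:1601.02283.

\bibitem{K21} E.\,A.~Kudryavtseva. Topology of spaces of smooth functions and gradient-like flows with prescribed singularities on surfaces. arXiv:2106.03017.

\bibitem{Igusa} K.~Igusa. Higher singularities of smooth functions are unnecessary. Ann. of Math. 119 (1984), 1--58.

\bibitem{Vassiliev} V.\,A.~Vassiliev. Topology of spaces of functions without complicated singularities. Funktsional. Anal. i Prilozhen. 23:4 (1989), 24--36.

\bibitem{CS} A.~Calderon, N.~Salter. Framed mapping class groups and the monodromy of strata of Abelian differentials. arXiv:2002.02472.

\bibitem{Tosteson} P.~Tosteson. Stable homology of strata of abelian differentials. arXiv:2603.24563.

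\bibitem{CHQY} D.~Chen, J.~Huang, Y.~Qiu, F.~Yu. Non-asphericity of strata of genus-one differentials and stability spaces. arXiv:2606.24135.

\bibitem{EE} C.\,J.~Earle, J.~Eells. A fibre bundle description of Teichm\"uller theory. J. Differential Geom. 3 (1969), 19--43.

\bibitem{KP} E.\,A.~Kudryavtseva, D.\,A.~Permyakov. Framed Morse functions on surfaces. Sb. Math. 201:4 (2010), 501--567.

\bibitem{Deligne} P.~Deligne. Les immeubles des groupes de tresses g\'en\'eralis\'es. Invent. Math. 17 (1972), 273--302.

\bibitem{BW} A.~Bj\"orner, V.~Welker. Segre and Rees products of posets, with ring-theoretic applications. J. Pure Appl. Algebra 198 (2005), 43--55.

\bibitem{HKK} F.~Haiden, L.~Katzarkov, M.~Kontsevich. Flat surfaces and stability structures. Publ. Math. Inst. Hautes \'Etudes Sci. 126 (2017), 247--318.

\end{thebibliography}
\end{document}
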